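\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\col}{\mathsf{c}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}
\title{The Sharp Range of the Replica Symmetric Formula\\ in General Diluted Spin Glasses}
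\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider diluted spin glasses on random $p$-uniform hypergraphs with sparsity $\alpha$, with arbitrary compact spin space, interaction $\theta$ and external field. We prove that the free energy converges to the largest value of the replica symmetric functional among the fixed points of the cavity equation whenever $\alpha p(p-1)\E\tanh^2(\beta\|\theta\|_\infty)\le1$. No convexity, monotonicity or spin symmetry is assumed. The same inequality without the square makes the fixed point unique. For $p=2$, both conditions are optimal for every law of $\|\theta\|_\infty$; beyond the first, no fixed point gives the free energy of the Viana--Bray model. For every $p$, the constant $1$ in the first condition is optimal. For interactions of bounded strength, we determine the largest sparsity at which the formula holds for all models, up to an absolute constant factor.
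\end{abstract}

\section{Introduction}

In a diluted spin glass, each spin takes part in a bounded number of interactions on average. The cavity method of M\'ezard and Parisi \cite{MP} predicts that, before replica symmetry breaks, the free energy is an explicit functional of a solution to a recursive distributional equation. This paper asks how far that prediction holds when nothing is known about the model except the strength of its interactions.

Talagrand \cite[Chapter 6]{Tal} proved the prediction for general Ising interactions at high temperature. Biswas, Chen and Sen \cite{BCS} treated general spins. In the notation introduced below, they showed that the equation has a unique solution, and that this solution gives the free energy, if
\begin{equation}\label{bcs}
\min\bigl(1,6\beta e^{4\beta\|\psi\|_\infty}\E\|\theta\|_\infty e^{4\beta\|\theta\|_\infty}\bigr)\alpha p(p-1)\le1.
\end{equation}
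For large $\alpha$ this requires $\beta=O(1/\alpha)$, whereas the spin glass transition is expected at $\beta$ of order $1/\sqrt\alpha$.

Results that reach further use additional structure. Guerra and Toninelli \cite{GT} treated the Viana--Bray model with symmetric couplings and no field for $2\alpha\E\tanh^2(\beta J)<1$. Coja-Oghlan et al.\ \cite{CEJKK} found the replica symmetric phase under symmetry and convexity assumptions that reduce the formula to the annealed one. The general criteria in \cite{BC,CP,DMS} assume Gibbs uniqueness or decorrelation of the spins. Montanari and Ren \cite{MR} proved that the free energy of pairwise Ising models is local under a spectral condition. The M\'ezard--Parisi formula is now known at all temperatures for models that satisfy the interpolation bounds of \cite{FL,PT} and for the Potts antiferromagnet \cite{OAI,Pan1,Pan2}. For general interactions, \cite{Pan1,Pan2} give a lower bound only.

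Here we reach the spin glass threshold for all models at once. On the way to it, Gibbs uniqueness can fail and ferromagnetic transitions, including first order ones, can occur. The formula must therefore select among several solutions.

\subsection{Main results}

Let $\Sigma$ be a compact metric space, $\nu\in\Pr(\Sigma)$ and $\psi\in C(\Sigma)$. For $p\ge2$, let $\theta$ be a random element of $C(\Sigma^p)$ with $\E\|\theta\|_\infty<\infty$. Write $\pi(a)$ for a Poisson variable with mean $a$. For $\alpha,\beta>0$, set
\[
H_N(\sigma)=\sum_{k\le\pi(\alpha N)}\theta_k(\sigma_{I(k,1)},\dots,\sigma_{I(k,p)})+\sum_{i\le N}\psi(\sigma_i),\qquad
F_N=\frac1N\log\int e^{\beta H_N}d\nu^{\otimes N}.
\]
The $\theta_k$ are copies of $\theta$, the $I(k,\cdot)$ are uniform $p$-tuples of distinct elements of $[N]$, and all are independent. We call the terms of the first sum clauses. Permuting the arguments of $\theta$ at random does not change the model, so we take the law of $\theta$ to be invariant under such permutations.

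Given $\lambda\in\Pr(\Pr(\Sigma))$, let $m_i,m_{k,i}$ be independent samples from $\lambda$ and put
\[
U_k(x)=\int e^{\beta\theta_k(y_1,\dots,y_{p-1},x)}\prod_{i<p}m_{k,i}(dy_i).
\]
Let $\T(\lambda)$ be the law of the probability measure proportional to $e^{\beta\psi}\prod_{k\le\pi(\alpha p)}U_k\,d\nu$, and let
\[
\cP(\lambda)=\E\log\int e^{\beta\psi}\prod_{k\le\pi(\alpha p)}U_k\,d\nu-\alpha(p-1)\E\log\int e^{\beta\theta}dm_1\cdots dm_p.
\]
These are the operator and the functional of \cite{BCS}, where $m$ is written as $e^{\beta X}\nu$.

We measure the strength of an interaction by a cross ratio. For a function of two variables, let
\[
[g]=\tfrac14\sup|g(x,y)-g(x',y)-g(x,y')+g(x',y')|.
\]
Let $[\theta]_j$ be this seminorm when $x$ is the $j$th argument of $\theta$ and $y$ collects the others. Define
\[
\rho_j=\tanh(\beta[\theta]_j)\le\tanh(\beta\|\theta\|_\infty),\qquad\rho=\rho_p.
\]
We consider two regimes. The first is
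\begin{equation}\label{A}
\kappa:=\alpha p(p-1)\E\rho^2\le1.
\end{equation}
The second, in which $c_0>0$ is an absolute constant, is
\begin{equation}\label{B}
\rho\le t\ \text{ a.s.\quad and\quad}\alpha p(t^2+pt^4)\le c_0\quad\text{for some constant }t>0.
\end{equation}

\begin{theorem}[Free energy]\label{main}
If \eqref{A} or \eqref{B} holds, then
\begin{equation}\label{formula}
F_N\xrightarrow{L^1}\max\{\cP(\lambda):\T(\lambda)=\lambda\}.
\end{equation}
If $\alpha p(p-1)\E\rho\le1$, then \eqref{A} holds and $\T$ has exactly one fixed point.
\end{theorem}

Since $\E\rho\le\min(1,\beta\E\|\theta\|_\infty)$, the uniqueness regime already contains \eqref{bcs}. None of our conditions involves $\nu$ or $\psi$. The proof also identifies the spin distributions.

\begin{theorem}[Replica symmetry]\label{rs}
Let $\nu$ have finite support, and assume $\kappa<1$ or \eqref{B}. Suppose that the maximum in \eqref{formula} is attained at a single $\lambda$. Then, for each $n$, the Gibbs marginal of $(\sigma_1,\dots,\sigma_n)$ converges in distribution to $m_1\otimes\dots\otimes m_n$, where the $m_i$ are independent samples from $\lambda$.
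\end{theorem}

The next result shows that the conditions cannot be relaxed.

\begin{theorem}[Optimality]\label{sharp}
Let $\nu$ be uniform on $\Sigma=\{-1,1\}$ and let $\psi=0$.
\begin{enumerate}
\item[(i)] Let $p=2$ and $\theta=Jx_1x_2$, so that $\rho=\tanh(\beta|J|)$. If $J$ is symmetric and $2\alpha\E\rho^2>1$, then $\limsup_N\E F_N<\cP(\lambda)$ for every fixed point $\lambda$. If $J\ge0$ and $2\alpha\E\rho>1$, then the fixed point is not unique.
\item[(ii)] If $0<t<1$ and $\alpha p(t^2+pt^4)\ge37$, then \eqref{formula} fails for some $\theta$ with $\rho\le t$.
\item[(iii)] If $\alpha p(p-1)>1$, then \eqref{formula} fails for some bounded $\theta$.
\end{enumerate}
\end{theorem}

Let $\alpha_c(p,t)$ be the infimum of the sparsities at which \eqref{formula} fails for some model with $\rho\le t$. Theorems \ref{main} and \ref{sharp} give
\[
\alpha_c(2,t)=\frac1{2t^2},\qquad\lim_{t\uparrow1}\alpha_c(p,t)=\frac1{p(p-1)},\qquad\frac{c_0}{pt^2+p^2t^4}\le\alpha_c(p,t)\le\frac{37}{pt^2+p^2t^4}.
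\]
We do not determine $\alpha_c(p,t)$ exactly for $p\ge3$. A particular model can also remain replica symmetric beyond this common threshold.

In part (i), the ferromagnetic threshold is classical \cite{Lyons}, and the instability of the trivial fixed point of the spin glass is known; see \cite{GT,CEJKK}. We include their short proofs. The instability of the nontrivial solution was predicted by Thouless \cite{Thouless}.

\subsection{Structure of the paper}

We compute two moments of the partition function after conditioning on local neighborhoods. This strategy comes from Bapst and Coja-Oghlan \cite{BC} and Backhausz, Bordenave and Szegedy \cite{BBS}; see also Bolthausen \cite{Bol} for the SK model. In \cite{BC,BBS}, control of pairs of configurations is a hypothesis. Our main new ingredient, Proposition \ref{two}, supplies this control. A correlation between two replicas must cross a clause once in each replica, so Birkhoff's contraction \cite{Bir} applies twice and produces $\rho^2$.

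Section \ref{ex} gives examples. Section \ref{op} studies the operator $\T$, and Section \ref{rep} proves the inequality for two replicas. Theorems \ref{main} and \ref{rs} are proved in Section \ref{fe} in the first regime and in Section \ref{weak} in the second. Section \ref{opt} proves Theorem \ref{sharp}.

\section{Examples}\label{ex}

\subsection{Ising models}
Let $\theta=Jx_1x_2$ and $\psi(x)=hx$ on $\{-1,1\}$, with $\nu$ uniform. Formula \eqref{formula} holds if $2\alpha\E\tanh^2(\beta J)\le1$, for any $h$ and any integrable $J$. This includes biased and antiferromagnetic couplings. The fixed point equation reads
\[
X\stackrel d=\beta h+\sum_{k\le\pi(2\alpha)}u_k,\qquad u_k=\artanh(\tanh(\beta J_k)\tanh X_k).
\]
If $J$ is symmetric, its solution is unique in this whole regime. Indeed, $|u_k|\le\min(\beta|J_k|,|X_k|)$, so solutions are square integrable. The $u_k$ are centered given the $X_k$, so the equation strictly decreases any positive Wasserstein $2$-distance.

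\subsection{Potts and XY models}
For $\theta=J\1_{x_1=x_2}$ with any number of colors, \eqref{A} is $2\alpha\E\tanh^2(\beta J/2)\le1$. For $\theta=J\cos(x_1-x_2)$ on the circle, it is $2\alpha\E\tanh^2(\beta J)\le1$. The field and the law of $J$ are arbitrary.

\subsection{Perceptron models}
Let $\theta=u(p^{-1/2}\sum_ig_ix_i)$ on $[-1,1]^p$, where $u$ is $1$-Lipschitz and $|g_i|\le1$. Then $\rho\le\beta/\sqrt p$. By \eqref{B}, the formula holds if $\alpha(\beta^2+\beta^4)\le c_0$, uniformly in $p$.

\section{The distributional operator}\label{op}

From now on we absorb $\beta$ into $\theta$ and replace $\nu$ by the normalization of $e^{\beta\psi}\nu$. This shifts $F_N$ and $\cP$ by the same constant, so we may assume $\beta=1$ and $\psi=0$. We write $D$ for relative entropy and $\ent$ for Shannon entropy.

\subsection{Contraction and uniqueness}

We use Birkhoff's theorem in the following form; see \cite{Bir} and \cite[Chapter 3]{Sen}. If $K,L$ are kernels bounded away from $0$ and $\infty$, and $KL(x,z)=\int K(x,y)L(y,z)\mu(dy)$ for a nonzero finite measure $\mu$, then
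\begin{equation}\label{birk}
\tanh[\log KL]\le\tanh[\log K]\,\tanh[\log L].
\end{equation}
We also use $\artanh(s\tanh u)\le su$ for $s\in[0,1]$ and $u\ge0$. This is strict if $0<s<1$ and $u>0$.

For $m,m'\in\Pr(\Sigma)$, let $\delta(m,m')$ be one quarter of the essential oscillation of $\log(dm'/dm)$. Set $\delta=\infty$ if the measures are not equivalent. Suppose that, in the recursion defining $\T$, the inputs $m_i$ of one clause are replaced by $m_i'$. By \eqref{birk}, the two outputs satisfy
\begin{equation}\label{contr}
\tanh\delta(m,m')\le\rho\tanh\Bigl(\sum_{i<p}\delta(m_i,m_i')\Bigr).
\end{equation}
When the sum is infinite, this follows directly from the definition of $\rho$.

\begin{lemma}\label{uniq}
If $\alpha p(p-1)\E\rho\le1$, then $\T$ has at most one fixed point.
\end{lemma}
\begin{proof}
Given two fixed points, let $W$ be the infimum of $\E\delta$ over their couplings. It is finite because $\E\|\theta\|_\infty<\infty$, and attained because $\delta$ is lower semicontinuous. Apply the recursion to independent copies of an optimal coupling. By \eqref{contr},
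\[
W\le\alpha p\,\E\artanh\Bigl(\rho\tanh\sum_{i<p}\delta(m_i,m_i')\Bigr).
\]
If $W>0$, the right side is either zero or strictly less than $\alpha p(p-1)W\E\rho\le W$. Hence $W=0$.
\end{proof}

\subsection{Fixed points as functions of the tree}

Our trees have variable nodes and clause nodes. Each clause carries a function in $C(\Sigma^p)$ and numbers its $p$ neighbors. A tree rooted at a variable is a finite multiset of branches $b=(\theta,j,(T_i)_{i\ne j})$. Here $j$ is the position of the root in the clause and the $T_i$ hang from the other positions. Depth is counted in generations of variables, and $T[r]$ is the tree cut at depth $r$.

Let $T$ be the Galton--Watson tree with $\pi(\alpha p)$ independent branches. In each of them, independently, $\theta$ has the given law, $j$ is uniform, and the $T_i$ are copies of $T$. Let $C=(\theta,T_1,\dots,T_p)$, with independent entries, be the corresponding tree rooted at a clause. Put $b_j=(\theta,j,(T_i)_{i\ne j})$ and $C^j=T_j+b_j$, so that $C^j$ is $C$ seen from its $j$th variable. The Mecke formula for Poisson processes gives
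\begin{equation}\label{mecke}
\E\sum_{b\in T}g(T-b,b)=\alpha\sum_{j\le p}\E g(T_j,b_j).
\end{equation}
In particular, the law of $C^j$ is absolutely continuous with respect to that of $T$.

A \emph{profile} is a measurable map $f$ from trees to $\Pr(\Sigma)$. We call it \emph{recursive} if almost surely
\begin{equation}\label{rec}
f(T)\propto\prod_{b\in T}U_b\,\nu,\qquad U_b(x_j)=\int e^{\theta(x)}\prod_{i\ne j}f(T_i)(dx_i).
\end{equation}
In that case the law of $f(T)$ is a fixed point of $\T$. The converse is the endogeny property of \cite{AB}.

\begin{lemma}\label{endo}
If $\kappa<1$, every fixed point $\lambda$ is the law of $f_\lambda(T)$ for a recursive profile $f_\lambda$, which is unique up to null sets.
\end{lemma}
\begin{proof}
By Kolmogorov's theorem, there are measures $(m_v)$ on the variables of $T$ that satisfy the recursion and such that, given $T[r]$, those at depth $r$ are independent with law $\lambda$. Let $o$ be the root. Let $R_w$ be the product of the coefficients $\rho_j$ of the branches on the path from $o$ to $w$.

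By \eqref{contr}, resampling $m_w$ at depth $r$ changes $m_o$ by a distance $\delta$ with $\tanh\delta\le R_w$. The mass of a Borel set $A$ therefore changes by at most $1-e^{-4\delta}\le4R_w$. The Efron--Stein inequality gives
\[
\E\var(m_o(A)\mid T[r])\le16\,\E\sum_{|w|=r}R_w^2=16\kappa^r\to0.
\]
Thus $m_o=f_\lambda(T):=\lim_r\E[m_o\mid T[r]]$, and the same holds in every subtree. So $f_\lambda$ is recursive. Any recursive profile with law $\lambda$ produces such a family $(m_v)$, and $\E[m_o\mid T[r]]$ depends only on $\lambda$. This gives uniqueness.
\end{proof}

\subsection{The Bethe functional}

For $q_1,\dots,q_p\in\Pr(\Sigma)$ and a profile $f$, define
\begin{align*}
\phi_\theta(q_1,\dots,q_p)&=\sup\Bigl\{\int\theta\,d\mu-D(\mu\,\|\otimes_jq_j):\mu\text{ has marginals }q_1,\dots,q_p\Bigr\},\\
\B(f)&=\alpha\E\phi_\theta(f(C^1),\dots,f(C^p))-\E D(f(T)\|\nu).
\end{align*}
We have $|\phi_\theta|\le\|\theta\|_\infty$, and $\phi_\theta$ is $1$-Lipschitz in $\theta$. Applying a Markov kernel to each coordinate of $\mu$ does not increase the relative entropy in $\phi_\theta$. Taking the kernels from maximal couplings, as in \cite{EN}, shows that $\phi_\theta$ is $2\|\theta\|_\infty$-Lipschitz in each $q_j$ for total variation.

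\begin{lemma}\label{BP}
If $f$ is recursive and $f(T)$ has law $\lambda$, then $\B(f)=\cP(\lambda)$.
\end{lemma}
\begin{proof}
Let $z(T)$ be the normalizing constant in \eqref{rec}. Let $\mu^*=z(C)^{-1}e^\theta\otimes_jf(T_j)$ be normalized as well. Its marginals are $f(C^j)=z(C)^{-1}U_{b_j}f(T_j)$. For any $\mu$ with these marginals,
\[
\int\theta\,d\mu-D(\mu\,\|\otimes_jf(C^j))=\sum_j\int\log U_{b_j}\,df(C^j)-(p-1)\log z(C)-D(\mu\|\mu^*).
\]
The supremum is therefore attained at $\mu^*$. Also
\[
D(f(T)\|\nu)=\sum_{b\in T}\int\log U_b\,df(T)-\log z(T).
\]
The terms with $\log U$ cancel by \eqref{mecke}. What remains is $\E\log z(T)-\alpha(p-1)\E\log z(C)=\cP(\lambda)$.
\end{proof}

\section{An inequality for two replicas}\label{rep}

In this section $\nu$ has finite support $S$, and profiles take values in $\Pr(S)$. The pair model has spins in $S^2$, reference measure $\nu\otimes\nu$ and interaction $\theta(x)+\theta(x')$. We mark its quantities with the superscript $(2)$. For $\gamma\in\Pr(S^2)$ with marginals $q,q'$, let $\I(\gamma)=D(\gamma\|q\otimes q')$. Put
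\begin{equation}\label{Gamma}
\Gamma_j(x)=\Gamma_{\theta,j}((x_i)_{i\ne j})=\rho_j^2\sum_{i\ne j}x_i.
\end{equation}
This function is continuous in $(\theta,x)$. It is nondecreasing and homogeneous of degree one in $x\ge0$.

Let $Q_i$, $i\ne j$, be positive matrices on sets $S_i\times S_i'\subset S^2$, and let
\[
\widehat Q_j(x_j,x_j')=\sum_{(x_i,x_i')_{i\ne j}}e^{\theta(x)+\theta(x')}\prod_{i\ne j}Q_i(x_i,x_i').
\]
This is a product of three kernels. The outer two have coefficient at most $\rho_j$ in \eqref{birk}, and the middle one satisfies $[\log\otimes_iQ_i]\le\sum_i[\log Q_i]$. Applying \eqref{birk} twice gives
\begin{equation}\label{twice}
[\log\widehat Q_j]\le\Gamma_j\bigl(([\log Q_i])_{i\ne j}\bigr).
\end{equation}

\begin{prop}\label{two}
Let $a_1,\dots,a_p>0$ and $w_j=\Gamma_j(a)/(a_j+\Gamma_j(a))$. If $\gamma_j\in\Pr(S^2)$ has marginals $q_j,q_j'$, then
\[
\phi^{(2)}_\theta(\gamma_1,\dots,\gamma_p)\le\phi_\theta(q_1,\dots,q_p)+\phi_\theta(q_1',\dots,q_p')+\sum_jw_j\I(\gamma_j).
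\]
\end{prop}
\begin{proof}
By continuity, it suffices to treat $w_j=y_j/(a_j+y_j)$ with $y_j>\Gamma_j(a)$. Let $S_j,S_j'$ be the supports of $q_j,q_j'$. Consider the probability measures $\Pi$ on $\prod_j(S_j\times S_j')$ whose $2p$ single-spin marginals are the $q_j$ and $q_j'$. Write $\Pi_j$ for the marginal on the $j$th pair. Choose $\Pi$ to maximize
\begin{equation}\label{obj}
\int(\theta(x)+\theta(x'))\,d\Pi-D(\Pi\,\|\otimes_j\Pi_j)-\sum_jw_j\I(\Pi_j).
\end{equation}
Up to a constant, the entropy terms equal $\ent(\Pi)-\sum_j(1-w_j)\ent(\Pi_j)$.

We first show that $\Pi$ has full support. Obtain $\Pi'$ from $\Pi$ by resampling the $j$th pair independently from $q_j\otimes q_j'$. This preserves the constraints and the $\Pi_i$ with $i\ne j$. Let $u$ be the mass of $\Pi'$ outside the support of $\Pi$. Let $u_j\le u$ be the mass of $\Pi_j'$ outside the support of $\Pi_j$. Passing to $(1-\epsilon)\Pi+\epsilon\Pi'$ changes \eqref{obj} by
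\[
(u-(1-w_j)u_j)\,\epsilon\log(1/\epsilon)+O(\epsilon).
\]
Since $w_j>0$, maximality forces $u=0$. The support is thus closed under changing any one pair, so it is full.

The Lagrange equations now give
\[
\Pi(x,x')=e^{\theta(x)+\theta(x')}\prod_jQ_j(x_j,x_j'),\qquad Q_j=\Pi_j^{1-w_j}\,\ell_j(x_j)\,\ell_j'(x_j'),
\]
for positive functions $\ell_j,\ell_j'$. Hence $\Pi_j=Q_j\widehat Q_j$. Define $z_j$ by $[\log\Pi_j]=(a_j+y_j)z_j$. Then $[\log Q_j]=a_jz_j$ and $[\log\widehat Q_j]=y_jz_j$. If $j$ maximizes $z_j$, then \eqref{twice} gives $y_jz_j\le\Gamma_j(a)z_j$. So all the $z_j$ vanish.

It follows that each $Q_j$ has rank one. Therefore $\Pi=\mu\otimes\mu'$, where $\mu$ couples the $q_j$ and $\mu'$ couples the $q_j'$. The maximum of \eqref{obj} is thus at most $\phi_\theta(q)+\phi_\theta(q')$, which is the claim.
\end{proof}

We next choose the weights so that they sum to less than one at every variable, however large its degree. Suppose $\kappa<1$. Then $\chi(T)=\sum_{v\in T}R_v^2$ has mean $1/(1-\kappa)$ and satisfies
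\begin{equation}\label{chi}
\chi(T)=1+\sum_{(\theta,j,(T_i))\in T}\Gamma_{\theta,j}\bigl((\chi(T_i))_{i\ne j}\bigr).
\end{equation}
Let $w_j(C)$ be the weights in Proposition \ref{two} for $a_j=\chi(T_j)$. Their denominators are $\chi(C^j)$. By \eqref{mecke} and \eqref{chi}, any pair profile $g$ satisfies
\begin{equation}\label{load}
\alpha\sum_j\E\,w_j(C)\I(g(C^j))=\E\Bigl(1-\frac1{\chi(T)}\Bigr)\I(g(T)).
\end{equation}
If $g$ has marginals $f,f'$, then $D(g\|\nu\otimes\nu)=D(f\|\nu)+D(f'\|\nu)+\I(g)$. Proposition \ref{two} therefore yields
\begin{equation}\label{gap}
\B^{(2)}(g)\le\B(f)+\B(f')-\E\frac{\I(g(T))}{\chi(T)}.
\end{equation}

\section{Free energy of the dilute model}\label{fe}

We take the indices $I(k,j)$ to be independent and uniform. This alters a bounded expected number of clauses, so it changes $F_N$ by $O(1/N)$ in $L^1$. Write $M$ for the number of clauses, $\Theta=(\theta_k)_{k\le M}$ and $Z_N=e^{NF_N}$.

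Deleting the clauses with $\|\theta_k\|_\infty>R$ changes $F_N$ by at most
\[
e_{N,R}=\frac1N\sum_k\|\theta_k\|_\infty\1\{\|\theta_k\|_\infty>R\}.
\]
After the deletion, the Poisson Poincar\'e inequality bounds the variance of the free energy by $\alpha R^2/N$. Hence $\E|F_N-\E F_N|\to0$. Similarly, the bounded differences inequality gives
\begin{equation}\label{conc}
\P\bigl(F_N\ge\E[F_N\mid\Theta]+2e_{N,R}+u\bigm|\Theta\bigr)\le\exp\Bigl(-\frac{N^2u^2}{2R^2M}\Bigr).
\end{equation}
Until Section \ref{general}, we assume that $\kappa<1$ and that $\nu$ has finite support $S$.

\subsection{Conditioning on neighborhoods}

Fix nested countable Borel partitions of $C(\Sigma^p)$, the $r$th having cells of diameter at most $1/r$. Choose a representative in each cell, and let $\theta^r$ be the representative of $\theta$ at level $r$. After replacing all interactions by these representatives, define the \emph{type} $\tau_r(T)=T[r+1]$ and the \emph{color} $\col_r(C)=(\theta^r,T_1[r],\dots,T_p[r])$. Both take countably many values, and we discard those of probability zero. As $r$ increases, they generate the $\sigma$-fields of $T$ and $C$.

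In the finite graph, call $s=(k,j)$ a slot. Let $T_s$ be the tree of nonbacktracking walks from the variable $I(s)$ that do not start along $s$. Clause $k$ has the tree $C_k=(\theta_k,T_{(k,1)},\dots,T_{(k,p)})$, with branches $b_{(k,j)}$. Variable $v$ has the tree $T_v=\sum_{s:I(s)=v}b_s$, and $T_s=T_{I(s)}-b_s$. Fix $r$, and give the slot $(k,j)$ the color $(\col_r(C_k),j)$.

\begin{lemma}\label{rewire}
If a permutation $\varpi$ of the slots preserves their colors, then $I$ and $I\circ\varpi$ give the same color to each clause and the same type to each variable.
\end{lemma}
\begin{proof}
Round all interactions at level $r$, and use primes for $I\circ\varpi$. We show by induction that $T_s'[h]=T_s[h]$ for all $s$ and $h\le r$. This is trivial for $h=0$.

If it holds for $h$, then $b_s'$, $b_s$ and $b_{\varpi s}$ agree once their subtrees are cut at depth $h$. Summing over the slots at a variable gives $T_v'[h+1]=T_v[h+1]$ and $T_s'[h+1]=T_{\varpi s}[h+1]$. For $h<r$ the last tree is $T_s[h+1]$, because $\varpi$ preserves colors. This completes the induction, and the case $h=r$ gives the claim on types.
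\end{proof}

The sets $\{I\circ\varpi\}$ therefore partition the possible maps $I$. Let $\F$ be generated by $\Theta$ and the class of $I$. Given $\F$, the endpoints of the slots of each color are permuted uniformly, and independently for different colors.

Let $\K_r$ be the set of profiles that depend only on $\tau_r$. It is compact and metrizable in the product topology. For $h\in\K_r$, put $\bar h_j=\E[h(C^j)\mid\col_r(C)]$ and
\[
\B_r(h)=\alpha\E\phi_{\theta^r}(\bar h_1,\dots,\bar h_p)-\E D(h(T)\|\nu).
\]
This functional is continuous on $\K_r$. For any profile $f$, let $f_r(T)=\E[f(T)\mid\tau_r(T)]$. By martingale convergence and absolute continuity, both $f_r(C^j)$ and $\E[f_r(C^j)\mid\col_r(C)]$ tend to $f(C^j)$ in $L^1$. Hence
\begin{equation}\label{Br}
\lim_{r\to\infty}\B_r(f_r)=\B(f).
\end{equation}

For $\sigma\in S^N$, let $f_r^\sigma\in\K_r$ assign to each type the empirical law of the spins of that type, or $\nu$ if the type is absent. Call $h$ \emph{attainable} if $h=f_r^\sigma$ for some $\sigma$. Let $Z_N(h)$ be the contribution of these $\sigma$ to $Z_N$. Below, $o(\cdot)$ denotes $\F$-measurable errors and refers to convergence in probability with $r$ fixed.

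\begin{lemma}\label{ann}
There are $e^{o(N)}$ attainable profiles and, uniformly over them,
\[
\Bigl|\frac1N\log\E[Z_N(h)\mid\F]-\B_r(h)\Bigr|\le\frac\alpha r+o(1).
\]
The same holds for the pair model, with the same $\F$ and with $2\alpha/r$ in place of $\alpha/r$.
\end{lemma}
\begin{proof}
Let $N_\tau$ count the variables of type $\tau$ and $n_\col$ the clauses of color $\col$. Let $\theta_\col$ be the rounded interaction of color $\col$. Local convergence of the graph to $T$ gives $N_\tau/N\to\P(\tau_r(T)=\tau)$ and $n_\col/N\to\alpha\P(\col_r(C)=\col)$. By the law of large numbers and Scheff\'e's lemma, both limits hold in $\ell^1$, the second with weights $1+\|\theta_\col\|_\infty$. Separating finitely many types and colors from the rest, we get
\begin{equation}\label{err}
\sum_\tau\log(N_\tau+1)+\sum_{\col:n_\col>0}\bigl(\log(n_\col+1)+\|\theta_\col\|_\infty\bigr)=o(N).
\end{equation}
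This bounds the number of attainable profiles. With Stirling's formula, it also shows that $\{\sigma:f_r^\sigma=h\}$ has $\nu^{\otimes N}$-measure $\exp(-\sum_\tau N_\tau D(h(\tau)\|\nu)+o(N))$.

Fix $\sigma$ in this set. Rounding the interactions changes $H_N(\sigma)$ by at most $M/r$. The type $\tau$ of a variable determines its number $d(\tau;\col,j)$ of slots of color $(\col,j)$. The spins at all slots of this color thus have the empirical law
\[
q_{\col,j}=\sum_\tau\frac{N_\tau d(\tau;\col,j)}{n_\col}\,h(\tau).
\]
The coefficients sum to one and, by \eqref{mecke}, converge to $\P(\tau_r(C^j)=\tau\mid\col_r(C)=\col)$. Hence $q_{\col,j}-\bar h_j(\col)\to0$ for each $\col$, uniformly in $h$.

Let $\mu$ be a coupling of $q_{\col,1},\dots,q_{\col,p}$ such that $n_\col\mu$ is integer valued. Given $\F$, the clauses of color $\col$ have empirical law $\mu$ with probability
\[
\binom{n_\col}{n_\col\mu}\prod_j\binom{n_\col}{n_\col q_{\col,j}}^{-1}=\exp\bigl(-n_\col D(\mu\,\|\otimes_jq_{\col,j})+O(\log(n_\col+1))\bigr).
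\]
Every coupling is within $O(1/n_\col)$ of such a $\mu$: round down, then match the remaining marginal counts arbitrarily. By \eqref{err}, the conditional mean of $e^{H_N(\sigma)}$ with rounded interactions is therefore
\[
\exp\Bigl(\sum_\col n_\col\phi_{\theta_\col}(q_{\col,1},\dots,q_{\col,p})+o(N)\Bigr).
\]
The continuity of $\phi$ and the $\ell^1$ limits finish the proof. The pair model is treated identically.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
For every profile $f$, we have $\liminf_N\E F_N\ge\B(f)$.
\end{prop}
\begin{proof}
Let $w_j^r$ be the weights in Proposition \ref{two} for $\theta^r$ and $a_j=\E[\chi(T_j)\mid\col_r(C)]$. They depend only on $\col_r(C)$ and converge a.s.\ to $w_j(C)$. Let $g\in\K_r^{(2)}$ have both marginals equal to $h$. By concavity of entropy,
\[
\I(\bar g_j)\le\E\bigl[\I(g(C^j))+2\ent(\bar h_j)-2\ent(h(C^j))\bigm|\col_r(C)\bigr].
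\]
Proposition \ref{two}, identity \eqref{load} and the bound $\I\le\log|S|$ then give
\begin{equation}\label{second}
\B_r^{(2)}(g)\le2\B_r(h)+\epsilon_r(h),
\end{equation}
where
\[
\epsilon_r(h)=\alpha\sum_j\Bigl(\log|S|\;\E|w_j^r-w_j|+2\E|\ent(\bar h_j)-\ent(h(C^j))|\Bigr).
\]
The function $\epsilon_r$ is continuous on $\K_r$, and $\epsilon_r(f_r)\to0$ as $r\to\infty$.

Choose $\F$-measurable attainable profiles $h_N$ that tend to $f_r$ in probability. The square $Z_N(h_N)^2$ is the sum of $Z_N^{(2)}(g)$ over the attainable $g$ with both marginals $h_N$. Put $\eta_r=\epsilon_r(f_r)+5\alpha/r$. By Lemma \ref{ann}, inequality \eqref{second} and the Paley--Zygmund inequality,
\[
\P(F_N\ge\B_r(f_r)-\eta_r\mid\F)\ge e^{-\eta_rN}
\]
with probability tending to one. The same then holds given $\Theta$, with an extra factor $1/2$. Compare this with \eqref{conc} for $u=R\sqrt{3\alpha\eta_r}$. Since $\E[F_N\mid\Theta]-\E F_N\to0$ in $L^1$, we obtain
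\[
\liminf_N\E F_N\ge\B_r(f_r)-\eta_r-R\sqrt{3\alpha\eta_r}-2\alpha\E\|\theta\|_\infty\1\{\|\theta\|_\infty>R\}.
\]
Let $r\to\infty$, using \eqref{Br}, and then let $R\to\infty$.
\end{proof}

\subsection{Replica symmetric behavior}

Let $\la\cdot\ra$ denote the Gibbs average and let $\sigma,\sigma'$ be two replicas. Let $g_r^{\sigma,\sigma'}\in\K_r^{(2)}$ be their empirical pair profile. Every sequence of sizes has a subsequence along which $\E F_N$ converges to some $F$ and $(g_r^{\sigma,\sigma'})_{r\ge1}$ converges in distribution to some $(g_r)_{r\ge1}$. We work along such a subsequence.

The empirical profile at level $r$ is a weighted average of that at level $r+1$. Hence, for almost every realization of the limit, $(g_r(T))_r$ is a bounded martingale, where $T$ is independent of that realization. Its limit is a random pair profile $g$. Denote the marginals of $g$ by $f$ and $f'$.

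\begin{lemma}\label{prod}
Almost surely, $g=f\otimes f'$ and $\B(f)=F=\sup\B$. Moreover, let $x\in S^n$, and let $v=(v_1,\dots,v_n)$ be uniform on $[N]^n$. Then
\begin{equation}\label{local}
\lim_{r\to\infty}\lim_N\E\Bigl\la\1\{\sigma_v=x\}-\prod_if_r^\sigma(T_{v_i})(x_i)\Bigr\ra^2=0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{ann} and Markov's inequality, with probability tending to one, the pairs with $\B_r^{(2)}(g_r^{\sigma,\sigma'})<2F-4\alpha/r$ contribute at most $e^{N(2F-\alpha/r)}$ to $Z_N^2$. Since $F_N\to F$ in probability, their Gibbs weight vanishes. Thus $\B_r^{(2)}(g_r)\ge2F-4\alpha/r$ a.s., and \eqref{Br} gives $\B^{(2)}(g)\ge2F$. On the other hand, $\sup\B\le F$ by Proposition \ref{lower}. Now \eqref{gap} forces $\B(f)=F$ and $\I(g(T))=0$.

For \eqref{local}, write the square with two replicas and average over $v$. The three terms that contain a profile are equal. What remains is the expected Gibbs average of
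\[
\prod_i\frac1N\sum_{u\le N}g_r^{\sigma,\sigma'}(T_u)(x_i,x_i)-\prod_i\frac1N\sum_{u\le N}f_r^\sigma(T_u)(x_i)f_r^{\sigma'}(T_u)(x_i).
\]
Its double limit is zero because $g=f\otimes f'$.
\end{proof}

\begin{lemma}\label{cavity}
Almost surely, $f$ is recursive.
\end{lemma}
\begin{proof}
Draw an additional clause $(\theta,v_1,\dots,v_p)$. Fix $j\le p$, $x\in S$, a color $\col$ at some level $l$, and a continuous function $\Phi$ on $\prod_n\K_n$. Let $E$ be the event that $\col_l(\theta,T_{v_1},\dots,T_{v_p})=\col$. For $r\ge l$, let $\mu_r^\sigma$ be the $j$th marginal of the probability measure proportional to $e^\theta\otimes_if_r^\sigma(T_{v_i})$. We evaluate
\[
Y_{N,r}=\E\,\1_E\,\frac{\bigl\la\Phi((f_n^\sigma)_n)\,(\1\{\sigma_{v_j}=x\}-\mu_r^\sigma(x))\,e^{\theta(\sigma_v)}\bigr\ra}{\la e^{\theta(\sigma_v)}\ra}
\]
in two ways.

On $E$, the norm $\|\theta\|_\infty$ is bounded by a constant. By \eqref{local}, we may replace the denominator by $\la\int e^\theta\,d\otimes_if_r^\sigma(T_{v_i})\ra$, with an error that vanishes as $N\to\infty$ and then $r\to\infty$. The new denominator and $E$ depend on $v$ only through the types $\tau_r(T_{v_i})$. Given the graph, $\sigma$, $\theta$ and these types, the spins $\sigma_{v_i}$ are independent with laws $f_r^\sigma(T_{v_i})$. So the numerator has conditional mean zero, and $\lim_r\limsup_N|Y_{N,r}|=0$.

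Alternatively, the ratio is a Gibbs average in the enlarged graph. As $M$ is Poisson, this graph with its new clause marked is within $o(1)$ in total variation of the original graph with a uniformly chosen clause marked, if clause labels are ignored. The addition changes the types of a tight number of variables at each level, so its effect on the empirical profiles vanishes. With high probability, the trees hanging from the new clause agree with the $T_{v_i}$ to any fixed depth. Averaging over the marked clause as in Lemma \ref{ann}, we get
\[
\lim_r\lim_NY_{N,r}=\E\,\Phi((f_n)_n)\,\1\{\col_l(C)=\col\}\Bigl(f(C^j)(x)-\frac{U_{b_j}(x)f(T_j)(x)}{\int U_{b_j}\,df(T_j)}\Bigr).
\]
Here $C$ is independent of $f$, and $U$ is defined from $f$ as in \eqref{rec}.

The right side thus vanishes for all $\Phi$, $l$ and $\col$. So a.s.\ $f(T+b)\propto U_bf(T)$ for almost every tree $T$ and independent branch $b$. Conditioning on the degree and adding the branches one at a time gives $f(T)\propto\prod_{b\in T}U_b\,f(\varnothing)$, where $\varnothing$ is the isolated root. Finally, $f(\varnothing)$ enters $\B(f)$ only through the term $-e^{-\alpha p}D(f(\varnothing)\|\nu)$. Since $f$ maximizes $\B$, we have $f(\varnothing)=\nu$.
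\end{proof}

By Lemmas \ref{BP}, \ref{prod} and \ref{cavity}, $F=\cP(\lambda)$ for some fixed point $\lambda$. By Lemmas \ref{endo} and \ref{BP} and Proposition \ref{lower}, $F\ge\cP(\lambda')$ for every fixed point $\lambda'$. This proves \eqref{formula} for finite support and $\kappa<1$.

\begin{proof}[Proof of Theorem \ref{rs} for $\kappa<1$]
If the maximizer $\lambda$ is unique, then $f=f_\lambda$ a.s. By \eqref{local}, the Gibbs marginal at $v_1,\dots,v_n$ is approximated in probability by $\otimes_i(f_\lambda)_r(T_{v_i})$. This remains true given that no clause repeats an index, since that event has probability bounded away from zero. The conditioned model is within $o(1)$ of the original one in total variation. Local convergence and the symmetry between sites complete the proof.
\end{proof}

\subsection{Compact support and the critical case}\label{general}

\begin{proof}[Proof of Theorem \ref{main} under \eqref{A}]
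Let $\varrho_n:\Sigma\to\Sigma$ be measurable maps with finite range that move points by at most $1/n$. Let $\nu_n$ be the image of $\nu$. Replacing $\nu$ by $\nu_n$ changes $\E F_N$ by at most $d_n=\alpha\E\|\theta-\theta\circ\varrho_n\|_\infty$, and $d_n\to0$.

For the upper bound, apply the finite support case to $\nu_n$ and $(1-1/n)\theta$, for which $\kappa<1$. Let $\lambda_n$ be a maximizing fixed point. The space $\Pr(\Pr(\Sigma))$ is compact, so $\lambda_n\to\lambda$ along a subsequence. By dominated convergence, $\T$ and $\cP$ are jointly continuous in $\lambda$, in $\nu$ and in the factor multiplying $\theta$. Hence $\lambda$ is a fixed point of the original operator and $\E F_N\to\cP(\lambda)$.

It remains to show $\lim_N\E F_N\ge\cP(\lambda)$ for an arbitrary fixed point $\lambda$. Suppose first that $\kappa<1$, and push $f_\lambda$ forward by $\varrho_n$. Relative entropies do not increase, so the new profile has Bethe functional at least $\cP(\lambda)-d_n$ in the model with $\nu_n$. Proposition \ref{lower} gives $\lim_N\E F_N\ge\cP(\lambda)-2d_n$, as required.

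If $\kappa=1$, draw $m_1,\dots,m_p$ independently from $\lambda$ and set
\[
\theta^{\mathrm{add}}(x)=\sum_j\log\int e^{\theta(y_1,\dots,y_{j-1},x_j,y_{j+1},\dots,y_p)}\prod_{i\ne j}m_i(dy_i).
\]
Let $\theta^\epsilon$ equal $\theta^{\mathrm{add}}$ with probability $\epsilon$ and $\theta$ otherwise. The coefficients $\rho_j$ of an additive function vanish, so the new model has $\kappa=1-\epsilon$. Up to a constant factor, $\theta^{\mathrm{add}}$ sends to its root a function with the same law as $U_k$. Hence $\lambda$ is still a fixed point. Since $\E\|\theta^\epsilon-\theta\|_\infty=O(\epsilon)$, both $\E F_N$ and $\cP(\lambda)$ change by $O(\epsilon)$. Letting $\epsilon\to0$ proves \eqref{formula}. The uniqueness assertion follows from Lemma \ref{uniq}.
\end{proof}

\section{Weak interactions}\label{weak}

We now prove Theorems \ref{main} and \ref{rs} under \eqref{B}. Take $c_0<1/4$. If $t>1/2$, then $\kappa\le4c_0<1$, so we assume $t\le1/2$. All implicit constants in this section are absolute. Replace \eqref{Gamma} by
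\[
\Gamma_j(x)=K_0t^2\eta(x),\qquad\eta(x)=\max_{i\ne j}x_i+t^2\sum_{i\ne j}x_i,
\]
where $K_0$ is a large constant. This function is again continuous, nondecreasing and homogeneous. Take the partitions of Section \ref{fe} within the set $\{\max_j\rho_j\le t\}$.

Beyond these properties, Sections \ref{rep} and \ref{fe} used \eqref{Gamma} and $\kappa<1$ only through three facts: inequality \eqref{twice}, an integrable solution of \eqref{chi}, and the conclusion of Lemma \ref{endo}. We verify them in turn.

Call a function \emph{flat} if changing one argument changes it by at most $5t$. For fixed $x^0$, the function $\tilde\theta(x)=\theta(x)-\sum_i\theta(x_i,x^0_{-i})$ is flat, since $4\artanh t\le5t$. The logarithm of an average of exponentials of flat functions is flat.

\begin{lemma}\label{hoef}
Let $X=(X_i)_{i\ne j}$ have independent coordinates. Suppose that $\log W$ is flat, $\E W(X)=1$ and $|G|\le W$. Let $G=\sum_AG_A$ be the Hoeffding decomposition. If $c_i\ge0$ and $\eta(c)\le1$, then
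\[
\sum_{A\ne\emptyset}\|G_A\|_2^2\prod_{i\in A}c_i=O(\eta(c)).
\]
\end{lemma}
\begin{proof}
We may assume $\eta=\eta(c)>0$. Let the random set $B$ contain each $i$ independently with probability $c_i/\eta$. The sum is at most
\[
\eta\sum_A\|G_A\|_2^2\,\P(A\subset B)=\eta\,\E_B\|\E[G\mid X_B]\|_2^2\le\eta\,\E_B\|\E[W\mid X_B]\|_2^2.
\]
The function $\log\E[W\mid X_B]$ is flat and has nonpositive mean. By bounded differences, the last squared norm is at most $e^{13t^2|B|}$. Finally, $\E e^{13t^2|B|}\le\exp(O(t^2)\sum_ic_i/\eta)=O(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{twice}]
Let $c_i=[\log Q_i]$ and $\eta=\eta(c)$. By \eqref{birk}, $[\log\widehat Q_j]=O(t^2)$. We may therefore assume that $\eta$ is below a small constant. Absorb the one-variable terms of $\theta$ into the $Q_i$, normalize the $Q_i$, and let $(X,X')$ have law $\otimes_iQ_i$.

The density of $Q_i$ with respect to the product of its marginals lies in $[e^{-4c_i},e^{4c_i}]$. Hence its maximal correlation is at most $5c_i$. Tensorizing as in \cite{Wit}, we have
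\[
|\mathrm{Cov}(G(X),G'(X'))|\le\sum_{A\ne\emptyset}\|G_A\|_2\|G'_A\|_2\prod_{i\in A}5c_i.
\]
By Cauchy--Schwarz, this is $O(\eta)$ if $G$ and $G'$ are both as in Lemma \ref{hoef}.

Let $W_y$ and $W_y'$ be $e^{\tilde\theta}$ with $j$th argument $y$, normalized to have mean one under $X$ and $X'$ respectively. Then $|W_y-W_z|=O(t)W_y$, and likewise for $W'$. The matrix $V_{yy'}=\E W_y(X)W'_{y'}(X')$ satisfies $[\log V]=[\log\widehat Q_j]$. By the covariance bound, its entries are $1+O(\eta)$, its differences in one index are $O(t\eta)$, and its mixed second differences are $O(t^2\eta)$. Thus
\[
V_{yy'}V_{zz'}-V_{yz'}V_{zy'}=V_{zz'}(V_{yy'}-V_{yz'}-V_{zy'}+V_{zz'})-(V_{yz'}-V_{zz'})(V_{zy'}-V_{zz'})
\]
is $O(t^2\eta)$, and so is $[\log V]$.
\end{proof}

\begin{proof}[Solution of \eqref{chi}]
For a random variable $x\ge0$, put $\|x\|_*=(1+pt^2)\E x+2\sqrt{p\var x}$. For independent copies $x_i$ of $x$, we have $\|\eta((x_i))\|_2\le\|x\|_*$. Let $x'$ be the sum of $\pi(\alpha p)$ independent copies of $\Gamma_j((x_i))$. Then $\E x'\le\alpha pK_0t^2\|x\|_*$ and $\var x'\le\alpha pK_0^2t^4\|x\|_*^2$. For $c_0$ small enough, \eqref{B} gives
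\begin{equation}\label{half}
\|x'\|_*\le K_0(c_0+2\sqrt{c_0})\|x\|_*\le\tfrac12\|x\|_*.
\end{equation}
The iterates of \eqref{chi} started from zero therefore have bounded means. They increase to an integrable solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{endo} under \eqref{B}]
Only the variance bound needs a new proof. Let $\la\cdot\ra$ be the Gibbs average on $T[r]$, with reference measures $m_w$ at depth $r$ and $\nu$ elsewhere. Its root marginal is $m_o$. Put
\[
h_v(\sigma_v)=\la\1_A(\sigma_o)-m_o(A)\mid\sigma_v\ra,\qquad\ell_v=\la|h_v|\ra.
\]

Consider a clause with parent $v$ and children $v_i$. The joint law of its spins is proportional to $e^{\tilde\theta}$ times a product measure. So the children have a density $W$ with respect to a product probability measure, with $\log W$ flat. The conditional law of $\sigma_v$ given the children has density $1+O(t)$ with respect to its marginal. Hence $G=W\la h_v\mid(\sigma_{v_i})_i\ra$ is centered and satisfies $|G|=O(t)\ell_vW$. By the Markov property, $\ell_{v_i}=\|G_{\{i\}}\|_1$. Lemma \ref{hoef} and homogeneity give
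\begin{equation}\label{step}
\sum_ix_i\ell_{v_i}^2\le\Gamma_j(x)\,\ell_v^2\qquad\text{for all }x\ge0.
\end{equation}

Given $T[r+1]$, the $m_w$ at depth $r$ are independent. Let $n_w$ be the number of clauses directly below $w$. By \eqref{contr}, a resampled measure $m_w'$ satisfies $\delta(m_w,m_w')\le n_w$. Resampling tilts the Gibbs measure by $L=dm_w'/dm_w$. It therefore changes $m_o(A)$ by $|\la h_wL\ra|/\la L\ra\le e^{4n_w}\ell_w$.

Set $x_w=e^{8n_w}$ at depth $r$. At smaller depths, let $x_v$ be the sum of $\Gamma_j((x_{v_i})_i)$ over the clauses directly below $v$. Iterating \eqref{step} gives $\sum_{|w|=r}x_w\ell_w^2\le x_o$. By the Efron--Stein inequality and \eqref{half},
\[
\E\var(m_o(A)\mid T[r+1])\le\E x_o\le2^{-r}\|e^{8\pi(\alpha p)}\|_*\to0.\qedhere
\]
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{rs}.

\section{Optimality}\label{opt}

We identify a measure on $\{-1,1\}$ with its mean $\xi$. In all the models below, $\xi\equiv0$ is a fixed point, which we denote by $\lambda_0$.

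\subsection{Pair interactions}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $J$ be symmetric. Let the $\xi_k$ be independent with a law $\lambda$, and put $u_k=\artanh(\xi_k\tanh J_k)$. Let $\varepsilon_k$ be independent uniform signs, and write $\E'$ and $\var'$ for the mean and variance over these signs alone. Define
\[
X=\log\cosh\Bigl(\sum_{k\le\pi(2\alpha)}\varepsilon_ku_k\Bigr)-\sum_{k\le\pi(2\alpha)}\log\cosh u_k,\qquad Y=\log(1+\varepsilon_1\varepsilon_2\xi_1\xi_2\tanh J).
\]
Then $\cP(\lambda_0)=\alpha\E\log\cosh J$ and $\cP(\lambda)=\cP(\lambda_0)+\E X-\alpha\E Y$. We use the one-step replica symmetry breaking bound of \cite{FL,PT}, with the random trial measure $(\delta_\xi+\delta_{-\xi})/2$. It states that for $0<s<1$,
\begin{equation}\label{rsb}
\limsup_N\E F_N\le\cP(\lambda_0)+\frac1s\E\log\E'e^{sX}-\frac\alpha s\E\log\E'e^{sY}.
\end{equation}
The bound passes from bounded to integrable $J$ by truncation. Letting $s\to0$ gives $\limsup_N\E F_N\le\cP(\lambda)$ for every $\lambda$.

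To exclude $\lambda_0$, take $\xi=\pm a$ with $a$ small. Since $\log\cosh u=u^2/2-u^4/12+O(u^6)$, we have $\E X=-\kappa^2a^4/4+O(a^6)$. Also $\alpha\E Y=-\kappa a^4/4+O(a^8)$. As $\kappa>1$, this gives $\limsup_N\E F_N<\cP(\lambda_0)$.

Now let $\lambda\ne\lambda_0$ be a fixed point, so that $\xi\stackrel d=\tanh\sum_ku_k$. We have $\E u_1^2\le\E|J|\,\E|\artanh\xi|<\infty$. By bounded differences,
\[
0\le s^{-2}\log\E'e^{s(X-\E'X)}\le\tfrac12\sum_ku_k^2,
\]
and a similar bound holds for $Y$. By dominated convergence, the right side of \eqref{rsb} is
\begin{equation}\label{expand}
\cP(\lambda)+\frac s2\bigl(\E\var'X-\alpha\E\var'Y\bigr)+o(s).
\end{equation}
Half the difference between the values of $X$ at $\varepsilon_k=1$ and $\varepsilon_k=-1$ is
\[
\partial_kX=\artanh\Bigl(\xi_k\tanh J_k\,\tanh\sum_{l\ne k}\varepsilon_lu_l\Bigr).
\]
The Mecke formula and the fixed point equation give
\[
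\E\sum_k(\partial_kX)^2=2\alpha\E\artanh^2(\xi_1\xi_2\tanh J)=2\alpha\E\var'Y.
\]
As a function of the signs, $X$ is even. Its Fourier expansion therefore gives
\[
\E'\sum_k(\partial_kX)^2=\sum_A|A|\widehat X(A)^2\ge2\var'X,
\]
with strict inequality if a coefficient of order four is nonzero.

This happens with positive probability. Indeed, let $a>0$ belong to the support of $|u_1|$. If there are four terms and all $|u_k|$ equal $a$, that coefficient is $\pm\frac18(\log\cosh4a-4\log\cosh2a)\ne0$. It stays nonzero when the $|u_k|$ are close to $a$. Hence $\E\var'X<\alpha\E\var'Y$, and \eqref{expand} is below $\cP(\lambda)$ for small $s$.

Finally, let $J\ge0$. The iterates of $\T$ started from $\xi\equiv1$ decrease stochastically to a fixed point. For $x,y\ge0$ we have $1-\tanh(x+y)\le(1-\tanh x)(1-\tanh y)$. So the means $a_r$ of the iterates satisfy $a_{r+1}\ge1-\exp(-2\alpha a_r\E\rho)$. If $2\alpha\E\rho>1$, they stay bounded away from zero, and the limit differs from $\lambda_0$.
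\end{proof}

\subsection{General \texorpdfstring{$p$}{p}}

Parts (ii) and (iii) use the interaction defined by
\begin{equation}\label{star}
e^{\theta(x)}=\frac12\sum_{s=\pm1}\prod_{j\le p}(1+ts\varepsilon_jx_j),
\end{equation}
where $0<t<1$ and the $\varepsilon_j$ are independent uniform signs. It has $\cP(\lambda_0)=0$, and $\rho\le t$ by \eqref{birk}. Write $\E'$ for the mean over the signs of all clauses. We use independent indices and the bound $\E'\log Z_N\le2\log\E'Z_N^{1/2}$.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Suppose first that $\alpha pt^2>3/2$. Take $\theta=\sum_{i\le p/2}J_ix_{2i-1}x_{2i}$ with its arguments randomly permuted, where the $J_i=\pm\artanh t$ have independent uniform signs. Up to $o(1)$, the free energy is that of the Viana--Bray model with sparsity $\alpha'=\alpha\lfloor p/2\rfloor$. The value $\cP(\lambda_0)$ is also the same. Since $2\alpha't^2\ge\frac23\alpha pt^2>1$, part (i) shows that \eqref{formula} fails.

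Otherwise $\alpha pt^2\le3/2$ and $\alpha p^2t^4\ge35$, and we use \eqref{star}. Summing over the spins first gives
\[
Z_N=2^{-M}\sum_{s\in\{\pm1\}^M}\prod_{v\le N}L_v(s),\qquad L_v(s)=\frac12\sum_{x=\pm1}\prod_{(k,j):I(k,j)=v}(1+ts_k\varepsilon_{k,j}x).
\]
Under $\E'$, the $L_v(s)$ are independent and their laws do not depend on $s$. By subadditivity of the square root,
\[
\E'\log Z_N\le M\log2+2\sum_v\log\E'L_v^{1/2}.
\]

Consider a variable of degree $n\ge2$. Write $L=\frac12\sum_x\prod_{i\le n}(1+t\varepsilon_ix)$ and $V=\sum_{i<l}\varepsilon_i\varepsilon_l$. Direct expansion gives
\[
\E'(L-1)V=\binom n2t^2,\qquad\E'(L+1)V^2\le2\binom n2(1+(n-2)t^2)^2.
\]
By Cauchy--Schwarz, $(\E'(L-1)V)^2\le4(1-\E'L^{1/2})\,\E'(L+1)V^2$. Hence
\[
-\log\E'L^{1/2}\ge\binom n2\frac{t^4}{8(1+(n-2)t^2)^2}.
\]
For $n\le1$ we have $L=1$. Averaging over $n=\pi(\alpha p)$ and using Jensen's inequality,
\[
\limsup_N\E F_N\le\alpha\log2-\frac{\alpha^2p^2t^4}{8(1+\alpha pt^2)^2}\le\alpha\Bigl(\log2-\frac{35}{50}\Bigr)<0=\cP(\lambda_0).\qedhere
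\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Use \eqref{star}, and let $k_N$ be the number of components of the hypergraph. The Hamiltonian is invariant under flipping all spins of a component. So $Z_N$ is an average of $2^{N-k_N}$ terms, and
\[
\E'\log Z_N\le(N-k_N)\log2+2M\log\E'e^{\theta(1,\dots,1)/2}.
\]
As $t\uparrow1$, the quantity $2\log\E'e^{\theta(1,\dots,1)/2}$ tends to $-(p-1)\log2$.

Add the clauses one at a time. Each reduces the number of components by at most $p-1$, and by zero if it lies inside a component. Choose $\alpha'<\alpha$ with $\alpha'p(p-1)>1$. With high probability, the first $\alpha'N$ clauses create a component of linear size \cite{SS}, and a positive fraction of the later clauses lie inside it. Thus $\E(N-k_N)\le((p-1)\alpha-c)N$ for large $N$, where $c>0$ does not depend on $t$. For $t$ close to one, we conclude that $\limsup_N\E F_N<0=\cP(\lambda_0)$.
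\end{proof}

\end{document}
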